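# Firefighting in oriented planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the oriented firefighter problem, the edges of a graph are oriented before a fire breaks out at an unknown vertex, and the fire then spreads only along arcs. We prove that every planar graph has an orientation in which one firefighter can confine any fire to at most $c$ vertices, where $c$ is an absolute constant. This answers a question of Bensmail and Brettell. The result extends to every proper minor-closed class, to any bounded number of fires, and to a firefighter who works arbitrarily slowly.

**Key-words:** firefighter problem, orientation, planar graphs, treewidth, graph minors

## 1 Introduction

The oriented firefighter problem, due to Bensmail and Brettell [1], is a variant of Hartnell's firefighter problem [10]. It is played in rounds on a digraph in which some vertices are initially *burning*. In each round the firefighter may *protect* one vertex that is not burning. Then every unprotected out-neighbour of a burning vertex starts to burn. Burning and protected vertices remain so forever.

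For a graph $G$, let $\vec\beta(G,1)$ be the least integer $c$ such that $G$ has an orientation with the following property: at whichever vertex the fire starts, the firefighter can ensure that at most $c$ vertices burn. The orientation is chosen before the position of the fire is known.

The next problem is Question 5.11 of [1].

**Problem 1 (Bensmail and Brettell).** *Is there a constant $c$ such that $\vec\beta(G,1)\le c$ for every planar graph $G$?*

It is observed in [1] that $c$ would have to be at least $3$. Three firefighters would make the problem trivial, since planar graphs have orientations with out-degrees at most $3$. The right to orient the edges is essential: in the undirected graph $K_{2,n}$, one firefighter saves only two vertices. For the undirected problem on planar graphs, see [6, 8].

Bensmail and Brettell determine $\vec\beta$ for complete and complete bipartite graphs, and show that it is at most $2$ for subcubic graphs. They also give bounds in terms of the chromatic number, the maximum degree and the treewidth, and they study planar grids.

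For planar graphs of bounded maximum degree $\Delta$, a positive answer follows from a theorem of Esperet and Joret [7]. Such a graph has a $3$-colouring whose monochromatic components have size bounded in terms of $\Delta$, and one can orient the edges towards the larger colour. This bound grows with $\Delta$, and to our knowledge no bound independent of $\Delta$ was known.

We answer Problem 1 affirmatively, in a stronger form. A firefighter is *$q$-slow* if he may protect a vertex only in the rounds whose number is a multiple of $q$. A minor-closed class is *proper* if it does not contain all graphs.

**Theorem 1.** *Let $\mathcal G$ be a proper minor-closed class. The graphs of $\mathcal G$ can be oriented so that the following holds. For all positive integers $f$ and $q$ there is a constant $c=c(\mathcal G,f,q)$ such that, if at most $f$ vertices are initially burning, then a $q$-slow firefighter can ensure that at most $c$ vertices burn.*

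*In particular, $\vec\beta(G,1)$ is bounded by an absolute constant on planar graphs.*

Every orientation of $K_n$ has a vertex of out-degree at least $(n-1)/2$. Hence Theorem 1 covers all the minor-closed classes on which $\vec\beta(\cdot,1)$ is bounded. Our constant is very large, and the best value for planar graphs remains unknown.

The main tool is a vertex partition. It is known that planar graphs [2], and more generally graphs excluding a fixed minor [3], can be partitioned into two induced subgraphs of bounded treewidth. We show that, for planar graphs, one can also require every vertex to have at most $35$ neighbours in the second part.

Section 2 explains why such a partition is enough to stop a fire. In Section 3 we construct the partition and deduce Theorem 1. The planar case does not use the graph minor structure theorem.

## 2 Properties of tame classes

All graphs are finite and simple. A vertex is *intact* if it is neither burning nor protected. The *adhesion* of a tree-decomposition is the largest size of the intersection of two adjacent bags.

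A class $\mathcal D$ of digraphs is *tame* if its out-degrees are bounded and, for all $f$ and $q$, there is a constant $c$ such that in every member of $\mathcal D$ a $q$-slow firefighter can confine any $f$ or fewer initial fires to at most $c$ vertices. A class of graphs is *tame* if its members can be oriented so as to form a tame class of digraphs. Thus Theorem 1 says that proper minor-closed classes are tame.

Two simple facts are used throughout.

- Deleting vertices or arcs, or protecting additional vertices, never enlarges the set of vertices burning at a given time. In particular, the subgraphs of the members of a tame class form a tame class.
- If the out-degrees are at most $\Delta$, then at most $f(\Delta+1)^\tau$ vertices burn during the first $\tau$ rounds. It therefore suffices to stop the fire in bounded time.

In the proofs of this section, *bounded* means bounded in terms of $f$, $q$ and the data of the lemma, independently of the graph and of the position of the fires.

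**Lemma 1.** *Let $\mathcal D$ be a tame class of digraphs, and let $m$ and $\Delta$ be integers. Consider the digraphs $D$ with out-degrees at most $\Delta$ that have a vertex partition $V_1,\dots,V_m$ such that each $D[V_i]$ is in $\mathcal D$, and no arc goes from $V_j$ to $V_i$ with $j>i$. These digraphs form a tame class.*

**Proof.** Call $V_i$ *settled* if no burning vertex of $V_i$ has an intact out-neighbour in $D$. We settle $V_1,\dots,V_m$ in this order.

Suppose that $V_1,\dots,V_{i-1}$ are settled at a bounded time that is a multiple of $q$. They remain settled, since no arc enters them from a later part. From now on, no vertex of $V_i$ can catch fire from another part.

The number of burning vertices of $V_i$ is bounded. The firefighter plays the strategy for $D[V_i]$ against them, so that at most $c$ vertices of $V_i$ ever burn, where $c$ is bounded. In one of the next $c+1$ rounds, no vertex of $V_i$ catches fire. At the end of that round, $V_i$ is settled. We start the next step after $q(c+1)$ rounds.

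After $m$ steps, the fire has stopped in bounded time. ∎

The next lemma contains the only real strategy of the paper. The firefighter does not fight at the front of the fire. He closes, well in advance, the separators that the fire is slow to reach.

**Lemma 2.** *Let $\mathcal H$ be a tame class of graphs, and let $k$ be an integer. The graphs having a tree-decomposition of adhesion at most $k$ whose bags induce members of $\mathcal H$ form a tame class.*

**Proof.** Let $G$ be such a graph, and root the tree of the decomposition. For a node $t$, let $S_t$ be the intersection of the bag of $t$ with the bag of its parent, with $S_t=\emptyset$ for the root. Let $V_t$ be the rest of the bag of $t$. The sets $V_t$ partition $V(G)$. Let $W_t$ be the union of the sets $V_s$, where $s$ is $t$ or a descendant of $t$.

Give each $G[V_t]$ its tame orientation. Any other edge joins $V_s$ to $V_t$ for some proper descendant $s$ of some node $t$, and we orient it towards $V_t$. The out-degrees increase by at most $k$. Moreover,

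$$\text{no arc enters } W_t, \text{ and every arc leaving } W_t \text{ ends in } S_t. \tag{1}$$

At any time, a *threat* is a directed path whose first vertex is burning and whose other vertices are intact. Let $E_t$ be the set of vertices of $S_t$ at which some threat starting in $W_t$ ends. So $|E_t|\le k$.

Consider a threat starting in $W_t$, and any earlier time. Extend the threat backwards along the route by which the fire reached its first vertex, until we meet a vertex that was burning at the earlier time. We obtain a path that was a threat at the earlier time. By (1), it also starts in $W_t$. None of its vertices has been protected in the meantime. In particular, the sets $E_t$ never grow.

The firefighter begins with $k$ *stages*, each of which decreases every non-empty set $E_t$. Let $F$ be the set of burning vertices at the start of a stage. The stage lasts $qk|F|$ rounds. Let $F'$ be the set of vertices that would be burning at its end if nothing more were protected.

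Call a node $t$ *late* if $E_t\cap F'=\emptyset$, where $E_t$ is taken at the start of the stage. The root is late. For $x\in F\cap V_s$, let $t(x)$ be the first late node on the path from $s$ to the root. During the stage, the firefighter protects
$$Z=\bigcup_{x\in F}E_{t(x)}.$$
This is possible because $|Z|\le k|F|$ and $Z\cap F'=\emptyset$. Since $Z$ avoids $F'$, exactly the vertices of $F'$ are burning at the end of the stage.

If $t$ is not late, then a vertex of $E_t$ has burnt, so $E_t$ has decreased.

If $t$ is late, we claim that $E_t$ is now empty. Otherwise, backward extension gives a path $P$ from some $x\in F\cap W_t$ to $S_t$ that avoids $Z$ and was a threat at the start of the stage. Since $t$ is late, $t(x)$ is $t$ or a descendant of $t$. Hence $P$ leaves $W_{t(x)}$. By (1), its first vertex outside $W_{t(x)}$ lies in $S_{t(x)}$. That vertex belonged to $E_{t(x)}$ at the start of the stage, so it is in $Z$, a contradiction.

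The $k$ stages take bounded time, and after them all the sets $E_t$ are empty. From then on, no arc between two different sets $V_t$ transmits the fire. So the fire evolves as in the disjoint union of the boundedly many digraphs $G[V_t]$ that contain a burning vertex. By Lemma 1, it can be stopped in bounded time. ∎

A graph $G$ is *$k$-lopsided* if $V(G)$ has a partition $(A,B)$ such that $G[A]$ and $G[B]$ have treewidth at most $k$, and every vertex of $A$ has at most $k$ neighbours in $B$. Either part may be empty. Subgraphs of $k$-lopsided graphs are $k$-lopsided.

**Corollary 1.** *For every integer $k$, the following classes are tame:*

*(i) the graphs of treewidth at most $k$;*

*(ii) the $k$-lopsided graphs.*

**Proof.** (i) The graphs with at most $k+1$ vertices are trivially tame, so Lemma 2 applies.

(ii) Orient $G[A]$ and $G[B]$ by (i), and orient all other edges from $A$ to $B$. The out-degrees are bounded, so Lemma 1 applies with $m=2$. ∎

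## 3 Proof of Theorem 1

We show in turn that planar graphs, graphs of bounded Euler genus and almost-embeddable graphs are $k$-lopsided for suitable constants $k$. Corollary 1 then shows that they are tame. Lemma 2 and the structure theorem of Robertson and Seymour give the general case.

### Planar graphs

We use the following form of Sperner's Lemma.

**Lemma 3 (Sperner).** *Let $H$ be a plane graph bounded by a cycle $C$, all of whose inner faces are triangles. Let $V(C)$ be partitioned into three non-empty subpaths $P_1,P_2,P_3$. If $V(H)$ is coloured with $1,2,3$ so that the vertices of $P_i$ have colour $i$, then some inner face has all three colours.*

Decomposing a triangulation by repeated use of Lemma 3 is a technique of Pilipczuk and Siebertz [12] and of Dujmović, Joret, Micek, Morin, Ueckerdt and Wood [4]. They take all their paths from one fixed breadth-first search tree. We instead choose shortest paths afresh in each region, as van den Heuvel, Ossona de Mendez, Quiroz, Rabinovich and Siebertz do in [11], and we measure distances from the whole boundary of the region. As a result, only one vertex of each new path has a neighbour on that boundary.

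**Lemma 4.** *Let $G$ be a planar graph and $z$ a vertex of $G$. Then $V(G)$ has a partition $(A,B)$ such that*

*(i) $G[A]$ has treewidth at most $11$, and $G[B]$ has treewidth at most $5$;*

*(ii) every vertex has at most $35$ neighbours in $B$; and*

*(iii) $z$ is in $A$ and has no neighbour in $B$.*

**Proof.** The statement is trivial for graphs with fewer than three vertices, and its conclusions survive the deletion of edges. So we may assume that $G$ is a plane triangulation with $z$ on the outer face. For a cycle $C$, let $G_C$ be the subgraph drawn in the closed disc bounded by $C$, and let $I_C=V(G_C)\setminus V(C)$.

**Claim 1.** *Let $C$ be a cycle whose vertices have already been assigned to $A$ and $B$. Suppose that $V(C)$ is partitioned into three non-empty subpaths $P_1,P_2,P_3$, each satisfying:*

*$(*)$ the path has at most $3$ vertices in $A$, and every vertex of $I_C$ has at most $9$ neighbours on it.*

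*Then the vertices of $I_C$ can be assigned to $A$ and $B$ so that*

*(a) no vertex of $I_C\cap B$ has a neighbour on $C$;*

*(b) every vertex of $I_C$ has at most $35$ neighbours in $B$;*

*(c) $G[I_C\cap B]$ has treewidth at most $5$; and*

*(d) the subgraph of $G_C$ induced by $A$ has a tree-decomposition of width at most $11$, one bag of which contains $V(C)\cap A$.*

The lemma follows from Claim 1. Indeed, take for $C$ the outer triangle, put its three vertices in $A$, and let each of them form one of the paths.

We prove Claim 1 by induction on the number of faces inside $C$. The *level* of a vertex of $G_C$ is its distance to $V(C)$ in $G_C$. Give every vertex of $I_C$ a *parent*, namely a neighbour whose level is one less. Colour the vertices of $P_i$ with $i$, and give every vertex of $I_C$ the colour of its parent.

By Lemma 3, some inner face $v_1v_2v_3$ has $v_i$ coloured $i$ for each $i$. Following parents from $v_i$ gives a path $Q_i$ that ends at a vertex $r_i$ of $P_i$. The three paths are disjoint, since they have different colours. Set
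$$Y=\bigl(V(Q_1)\cup V(Q_2)\cup V(Q_3)\bigr)\setminus V(C).$$
Put the vertices of $Y$ of level $1$ in $A$, and the other vertices of $Y$ in $B$.

The set $Y$ has at most three vertices on each level, and the levels of adjacent vertices differ by at most one. Consequently:

- $|Y\cap A|\le 3$;
- every vertex of $I_C$ has at most $9$ neighbours in $Y$, and at most $8$ if it lies in $Y$;
- $G[Y]$ has treewidth at most $5$, as the unions of two consecutive levels form a path-decomposition.

For $\{i,j,l\}=\{1,2,3\}$, let $C_{ij}$ consist of $Q_i$, the edge $v_iv_j$, the path $Q_j$, and the arc of $C$ between $r_i$ and $r_j$ that avoids $r_l$. Either $C_{ij}$ is a single edge, in which case we ignore it, or it is a cycle. The discs bounded by these cycles, together with the face $v_1v_2v_3$, tile the disc bounded by $C$. In particular, each of them contains fewer faces than the latter.

The vertices of $C_{ij}$ are partitioned into a subpath of $P_i$, a subpath of $P_j$, and a possibly empty path with all its vertices in $Y$. These paths satisfy $(*)$ with respect to $C_{ij}$. If the third one is empty, we split one of the other two. By induction, the vertices inside each $C_{ij}$ can be assigned so that (a)–(d) hold for $C_{ij}$. All the vertices of $I_C$ are now assigned, and we check the four properties for $C$.

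(a) The vertices of $Y\cap B$ have level at least $2$. A vertex of $B$ inside $C_{ij}$ has no neighbour on $C_{ij}$, and hence none on $C$.

(b) For the vertices inside the cycles $C_{ij}$, this holds by induction. A vertex of $Y$ has at most $27$ neighbours on $C$ and at most $8$ in $Y$. By (a) for $C_{ij}$, it has no neighbour in $B$ inside $C_{ij}$.

(c) Again by (a), the graph $G[I_C\cap B]$ is the disjoint union of $G[Y\cap B]$ and the graphs $G[I_{C_{ij}}\cap B]$.

(d) Create a bag $A\cap(V(C)\cup Y)$, which has at most $12$ vertices. Join it, for each $C_{ij}$, to the bag containing $V(C_{ij})\cap A$ in the decomposition given by induction. Every edge of $G_C$ lies in one of the smaller discs or has both ends in $V(C)\cup Y$. Every vertex common to two of the smaller discs lies on both their boundaries. So this is the required tree-decomposition.

This proves Claim 1, and the lemma. ∎

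Thus planar graphs are $35$-lopsided. By Corollary 1(ii) they are tame, which answers Problem 1.

### Graphs on surfaces

**Lemma 5.** *Every graph $G$ of Euler genus at most $g$ has a vertex partition $(A,B)$ such that $G[A]$ has treewidth at most $11$, $G[B]$ has treewidth at most $4g+5$, and every vertex has at most $6g+35$ neighbours in $B$.*

**Proof.** We may assume that $G$ is connected and, by Lemma 4, that it is not planar. Embed $G$ cellularly in a surface of Euler genus $g'\le g$. Let $T$ be a breadth-first search tree of $G$, with root $r$. By the tree–cotree decomposition (see Eppstein [5]), there is a set $X$ of $g'$ edges outside $T$ such that $T\cup X$ has a single face, which is an open disc.

Let $K$ be the union of $X$ and the paths of $T$ from $r$ to the ends of the edges of $X$. Set $Z=V(K)$. The graph $K$ is obtained from $T\cup X$ by repeatedly deleting leaves, so its complement is also an open disc. Collapsing $K$ to a point therefore turns the surface into a sphere. Hence the graph $G'$ obtained from $G$ by contracting $Z$ to a single vertex $z$ is planar.

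Let $(A',B')$ be given by Lemma 4 for $G'$ and $z$. Set $A=A'\setminus\{z\}$ and $B=B'\cup Z$. The set $Z$ has at most $2g$ vertices at each distance from $r$. So $G[Z]$ has treewidth less than $4g$, and every vertex has at most $6g$ neighbours in $Z$. By Lemma 4(iii), no edge joins $Z$ to $B'$. The three bounds follow. ∎

### Almost-embeddable graphs

A graph $G$ is *$k$-almost-embeddable* if it has a set $X$ of at most $k$ vertices such that $G-X=G_0\cup G_1\cup\dots\cup G_s$, where $s\le k$ and the following hold.

- The graph $G_0$ is embedded in a surface of Euler genus at most $k$. The surface contains pairwise disjoint closed discs $D_1,\dots,D_s$, each of which meets $G_0$ only in vertices on its boundary.
- The graphs $G_1,\dots,G_s$ are pairwise vertex-disjoint.
- For $i\ge 1$, let $x_{i,1},\dots,x_{i,b_i}$ be the vertices of $G_0$ on the boundary of $D_i$, in cyclic order. These are exactly the vertices common to $G_0$ and $G_i$. Moreover, $G_i$ has a path-decomposition $(U_{i,1},\dots,U_{i,b_i})$ of width at most $k$ with $x_{i,j}\in U_{i,j}$ for every $j$.

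**Lemma 6.** *For every $k$ there is an integer $k'$ such that all $k$-almost-embeddable graphs are $k'$-lopsided.*

**Proof.** Inside each disc $D_i$, add to $G_0$ the missing edges of the path $x_{i,1}\cdots x_{i,b_i}$, and a new vertex adjacent to all the vertices of this path. The resulting graph $G_0^+$ has Euler genus at most $k$. Let $(A_0,B_0)$ be given by Lemma 5 for $G_0^+$, and set $d=6k+35$.

Each new vertex has at most $d$ neighbours in $B_0$. So at most $kd$ of the vertices $x_{i,j}$ lie in $B_0$. Move them to $A_0$. Now $G_0^+[A_0]$ contains all the paths $x_{i,1}\cdots x_{i,b_i}$, and it has a tree-decomposition with bags of size at most $12+kd$. Set
$$A=\bigl(A_0\cap V(G_0)\bigr)\cup V(G_1)\cup\dots\cup V(G_s),\qquad B=\bigl(B_0\cap V(G_0)\bigr)\cup X.$$

We bound the treewidth of $G[A]$ by a standard substitution (see Grohe [9]). In every bag, delete the new vertices and replace each $x_{i,j}$ by the set $U_{i,j}$. A vertex of $G_i$ belongs to $U_{i,j}$ for an interval of indices $j$. The corresponding vertices $x_{i,j}$ form a path, so the bags containing at least one of them form a subtree. We thus obtain a tree-decomposition of $G[A]$ with bags of size at most $(k+1)(12+kd)$.

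The graph $G[B]$ has treewidth at most $(4k+5)+k$. Every edge of $G_1,\dots,G_s$ has both ends in $A$, so each vertex of $A$ has at most $d+k$ neighbours in $B$. ∎

### Proper minor-closed classes

The *torso* of a bag of a tree-decomposition is obtained from the subgraph induced by the bag by turning its intersection with each adjacent bag into a clique.

**Lemma 7 (Robertson and Seymour [13]).** *For every proper minor-closed class $\mathcal G$ there is an integer $k$ such that every graph of $\mathcal G$ has a tree-decomposition whose torsos are $k$-almost-embeddable.*

Take such a decomposition of a graph of $\mathcal G$. By Lemma 6, its torsos are $k'$-lopsided, where $k'$ depends only on $\mathcal G$. Hence so are the subgraphs induced by its bags. A clique of a $k'$-lopsided graph has at most $2k'+2$ vertices, so the adhesion is at most $2k'+2$. By Corollary 1(ii) and Lemma 2, the class $\mathcal G$ is tame. This completes the proof of Theorem 1. ∎
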